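\documentclass[12pt,preprint]{aastex}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Relativistic $r$-modes in Slowly Rotating Stratified Stars:\\
Analysis to All Orders in the Cowling Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $r$-modes of slowly rotating, stably stratified relativistic stars with the complete Cowling equations. The compactness is arbitrary, centrifugal deformation is allowed, and the expansion in spherical harmonics is not truncated. For smoothly stratified stars we prove that Kojima's continuous band, apart from an arbitrarily small part at its lower end, is resolved into a discrete ladder of regular quasi-modes. Each satisfies the pulsation equations with an error smaller than every power of the angular velocity $\Omega$, and keeps its shape and frequency for longer than every power of $1/\Omega$. We derive the quantization rule of the ladder and a closed formula for its upper rungs, whose scaled corotating frequencies tend to $2m(1-2I/R^3)/[l(l+1)]$, where $I$ is the moment of inertia and $R$ the radius. For a stratified core under a barotropic crust we prove an Airy law, with an error bound, which extends a formal result of Kraav, Gusakov, \& Kantor to frame dragging of any strength. All these frequencies lie in the essential spectrum of the untruncated equations, so they cannot be isolated eigenvalues.
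\end{abstract}

\section{Introduction}

Gravitational radiation destabilizes the $r$-modes of a perfect-fluid star at any rotation rate (Andersson 1998; Friedman \& Morsink 1998). Their description in general relativity has been a persistent difficulty. At first order in $\Omega$, a toroidal motion with indices $(l,m)$ has the local corotating frequency $2m\bar\omega(r)/[l(l+1)]$, where $\bar\omega$ is the angular velocity relative to the local inertial frames. Because $\bar\omega$ depends on radius, these frequencies fill a continuous band (Kojima 1998; Beyer \& Kokkotas 1999). In the Cowling approximation at this order, each shell oscillates at its own frequency (Kojima \& Hosonuma 1999).

Kojima \& Hosonuma (2000) and Lockitch, Andersson, \& Watts (2004) argued that higher-order terms containing the buoyancy remove the singularity. Yoshida \& Lee (2002, hereafter YL) found regular discrete modes inside the band numerically, using Cowling equations that omit the centrifugal terms and are truncated at a finite harmonic degree. Ruoff, Stavridis, \& Kokkotas (2003) showed that the continuous spectrum of such systems depends strongly on the truncation. Andersson \& Gittins (2023) have since reconsidered how the stratified problem should be formulated.

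The closest analytic work is that of Kraav, Gusakov, \& Kantor (2022, 2024, hereafter KGK). For a stratified core under a barotropic crust, they discovered that the modes are non-analytic in $\Omega$ and are expelled from the core as $\Omega\to0$, and they obtained asymptotic formulas in terms of Airy functions. Their expansion is formal and treats frame dragging as a second small parameter. Recent calculations with all metric perturbations (Gao \& Shibata 2026; Thakur \& Lim 2026) are aimed at rapid rotation. To our knowledge it has not been shown that the untruncated equations of a stratified relativistic star support discrete $r$-modes, or in what sense they do.

Here we settle this question for slow rotation in the Cowling approximation. We use Laplace's tidal equation with a spin parameter that depends on radius, an idea familiar from the traditional approximation (Ogilvie \& Lin 2004; for relativistic oceans, Maniopoulou \& Andersson 2004). The Rossby eigenvalue of that equation changes sign exactly at Kojima's singular radius, which therefore becomes an ordinary turning point. We use the traditional approximation only as the first step of an adiabatic reduction, in the spirit of Littlejohn \& Flynn (1991). We carry the reduction to all orders, up to and including the vacuum surface, and bound its error in the conserved energy.

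In \S 2 we formulate the problem, and in \S 3 we state the main theorem. In \S 4 we treat a core under a crust and explain in what sense the modes are discrete. Conclusions are given in \S 5 and proofs in the Appendices. We set $c=G=1$. Constants in estimates may depend on the nonrotating star and on $l,m$, but not on $\Omega$.

\section{Formulation}

\subsection{Equilibrium State}

Consider a family of stationary, axisymmetric stars in rigid rotation. With a corotating azimuth $\varphi$, the metric is
\begin{equation}
ds^2=-e^{2\Phi}(dt-\beta)^2+h_{ij}dx^idx^j,\qquad \beta=\beta_\varphi\,d\varphi ,
\end{equation}
and the four-velocity is $e^{-\Phi}\partial_t$. We write $a=d\Phi$ and $F=d\beta$. Hydrostatic balance allows us to use the depth coordinate
\begin{equation}
x=\int_0^p\frac{dp}{\rho+p}=\Phi_s-\Phi ,
\end{equation}
where $\Phi_s$ is the surface value. We take $\theta$ constant along the normals to the level surfaces, so that $h=h_{xx}dx^2+\gamma_{AB}d\theta^Ad\theta^B$ with $\theta^A=(\theta,\varphi)$ and $\gamma_{\theta\varphi}=0$. The volume element is $e^{\vartheta}dx\,\sin\theta\,d\theta\,d\varphi$.

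At $\Omega=0$ we have a static star of mass $M$ and radius $R$, with $\Phi=\nu(r)$ and $\gamma=r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$. To first order,
\begin{equation}
\beta_\varphi=g\,\bar\omega\sin^2\theta,\qquad g\equiv r^2e^{-2\nu},\qquad \bar\omega\equiv\Omega\varpi .
\end{equation}
By the equation of Hartle (1967), $\varpi$ is positive and strictly increasing in $r$, and equals $1-2I/r^3$ outside the star.

The thermodynamic quantities
\begin{equation}
\mu=(\rho+p)e^{-x},\qquad c_s^2=\frac{\Gamma p}{\rho+p},\qquad S=\frac{d\rho}{dp}-\frac1{c_s^2}
\end{equation}
are functions of $x$ alone. Here $\Gamma$ is the adiabatic index, $d\rho/dp=d\ln\mu/dx$ is the equilibrium derivative, and $N^2=S(d\nu/dr)^2$ is the squared Brunt-V\"ais\"al\"a frequency as defined by YL.

We always assume that $S\ge0$, that the density is continuous, and that $S$ and $c_s^{\pm1}$ are bounded away from the surface. Near the surface we assume $\mu\asymp x^n$, $c_s^2\asymp x$ and $S=O(1/x)$, with $n>0$. In \S 3 we also assume the following.

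\medskip\noindent
{\bf (H)} In a layer $0\le x\le x_1$ that excludes the center, the functions $\mu/x^n$, $c_s^2/x$ and $\alpha\equiv xS$ are smooth and positive. The quantities $\Phi_s$, $h$ and $\beta/\Omega$ are smooth functions of position and of $\Omega^2$, up to $x=0$ and $\Omega=0$.
\medskip

The $O(\Omega^2)$ deformation is otherwise arbitrary. As an example, take $p\propto\rho_0^{1+1/n}$ and $\rho=\rho_0+np$, with integer $n$ and constant $\Gamma>1+1/n$. Then $\rho_0\propto(e^x-1)^n$ and
\begin{equation}
S=\frac{n-(n+1)/\Gamma}{1-e^{-x}} .
\end{equation}
With $x$ as the independent variable, the structure and frame-dragging equations are regular and analytic at $x=0$. The first-order background therefore satisfies (H), at any compactness, for every $x_1$ below the central value. For an exact family of Einstein-Euler solutions, (H) is a regularity assumption.

\subsection{Pulsation Equations in the Cowling Approximation}

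We start from equations (11) and (12) of YL, which hold at any rotation rate. In our coordinates the displacement has $\zeta^t=\beta_i\zeta^i$, the projected gradient is $\partial_i+\beta_i\partial_t$, the Coriolis term is $-F_{ij}\partial_t\zeta^j$, and the Schwarzschild discriminant is $-Sa_i$. Put
\[
V^i=\partial_t\zeta^i,\qquad U=\frac{\delta p}{\rho+p},\qquad \eta=a_i\zeta^i .
\]
The equations for the state $X=(V,U,\eta)$ are then
\begin{align}
e^{-2\Phi}\partial_tV_i+\beta_i\partial_tU&=F_{ij}V^j-\partial_iU-Sa_i(\eta-U),\label{e1}\\
c_s^{-2}\partial_tU+\beta_i\partial_tV^i&=-\nabla_iV^i+c_s^{-2}a_iV^i,\label{e2}\\
\partial_t\eta&=a_iV^i,\label{e3}
\end{align}
where $\nabla_i$ is the derivative of $h$. They conserve the energy
\begin{equation}
\|X\|^2=\int\mu\left[e^{-2\Phi}|V|^2+\frac{|U|^2}{c_s^2}+S|\eta|^2+2\,{\rm Re}\,(\bar U\beta_iV^i)\right]\sqrt h\,d^3x ,\label{norm}
\end{equation}
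which is positive for small $\Omega$.

To define the evolution precisely, first omit $\beta$ and $F$. Let $T$ be the closure of
\[
V\mapsto(a\cdot V-c_s^2\nabla\cdot V,\ a\cdot V),
\]
defined on fields that are smooth up to the surface. Integration by parts gives $T^*(U,\eta)=e^{2\Phi}[\nabla U+Sa(\eta-U)]$. The domain of $T^*$ contains the smooth fields with $\eta=U$ at the surface, which is the usual condition on the Lagrangian pressure perturbation. The operator $(V,U,\eta)\mapsto(-T^*(U,\eta),TV)$ is skew-adjoint. The term in $F$ is bounded and skew, and the terms in $\beta$ are a small bounded symmetric change of the inner product. Hence the full system is $\partial_tX=i{\cal H}X$, with ${\cal H}$ self-adjoint for the norm (\ref{norm}).

We fix the dependence $e^{im\varphi}$ with $m\ge1$. A state $X$ is a {\it quasi-mode of frequency $\sigma$ and accuracy $\delta$} if $\|({\cal H}-\sigma)X\|\le\delta\|X\|$. Here $\sigma$ is the corotating frequency; the inertial one is $\sigma-m\Omega$. The exact solution with this initial state then obeys
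\begin{equation}
\|e^{i{\cal H}t}X-e^{i\sigma t}X\|\le\delta\,|t|\,\|X\| .\label{persist}
\end{equation}
Moreover, at most a fraction $\delta^2/\Delta^2$ of its energy lies at frequencies farther than $\Delta$ from $\sigma$. If $Xe^{i\sigma t}$ leaves residuals $R_V,R_U,R_\eta$ in (\ref{e1})--(\ref{e3}), then
\begin{equation}
\|({\cal H}-\sigma)X\|^2\le C\int\mu\left(|R_V|^2+c_s^2|R_U|^2+S|R_\eta|^2\right)\sqrt h\,d^3x .\label{res}
\end{equation}

\section{$r$-Modes of Stratified Stars}

From now on $\nabla$, ${\rm div}$ and $\Delta$ act on the unit sphere. For a tangent field $\xi$, set $*\xi=(\xi_\varphi,-\xi_\theta)$ in orthonormal components and $C=-i\cos\theta\,*$. Laplace's tidal equation with spin parameter $q$ is
\begin{equation}
(1-qC)\xi=\nabla u,\qquad {\rm div}\,\xi=-\Lambda u .\label{lte}
\end{equation}
Fix $l\ge m$, and define
\begin{equation}
q_0=\frac{l(l+1)}m,\qquad K=\frac{4\,[\,l^4J_{l+1}^2+(l+1)^4J_l^2\,]}{l^3(l+1)^3},\qquad J_l^2=\frac{l^2-m^2}{4l^2-1}.
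\end{equation}
At $q=q_0$, equation (\ref{lte}) has the toroidal solution
\begin{equation}
\Lambda=0,\qquad \xi_{\rm T}=i*\!\nabla Y_l^m,\qquad u_{\rm T}=\frac{l^2J_{l+1}Y_{l+1}^m+(l+1)^2J_lY_{l-1}^m}{m}.\label{tor}
\end{equation}
Its continuation is the classical Rossby branch (Longuet-Higgins 1968; Lee \& Saio 1997). Appendix A proves the properties that we need.

\begin{lemma}
The solution (\ref{tor}) continues to an analytic branch $(\Lambda(q),\xi_q,u_q)$ of simple eigenvalues on an interval $q_1<q<\infty$, with $q_1<q_0$. On this interval $(q^2\Lambda)'>0$, and $\Lambda'(q_0)=4/(Kq_0^3)$.
\end{lemma}

In the star, $q=2\bar\omega(r)/\sigma$. Kojima's band consists of the frequencies for which $q=q_0$ at some radius. In units of $\Omega$ its upper edge is
\begin{equation}
\kappa_s=\frac{2m}{l(l+1)}\left(1-\frac{2I}{R^3}\right).
\end{equation}

\begin{theorem}
Assume (H), and fix $\kappa_*$ with $2\varpi(x_1)/q_0<\kappa_*<\kappa_s$. For all sufficiently small $\Omega$ there are frequencies $\sigma_0>\sigma_1>\dots\ge\kappa_*\Omega$ and states $X_j$, smooth up to the surface and satisfying the surface condition, with the following properties.

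(i) For every $k$, $X_j$ is a quasi-mode of frequency $\sigma_j$ and accuracy $C_k\Omega^k$. The constant $C_k$ does not depend on $j$.

(ii) Up to a relative error $O(\Omega)$ in the kinetic norm, the velocity of $X_j$ is the horizontal field $f_j(x)\,\xi_q$, with $q=2\bar\omega/\sigma_j$, times a smooth positive function of $x$. The function $f_j$ has exactly $j$ nodes. It is $O(e^{-c/\Omega})$ at any fixed distance below the radius $r_j$ where $q=q_0$.

(iii) Uniformly for $\kappa_*\le\sigma_j/\Omega\le\kappa_s-\epsilon$, with any fixed $\epsilon>0$,
\begin{equation}
\int_{r_j}^R\sqrt{\Lambda\!\left(\frac{2\bar\omega}{\sigma_j}\right)}\;\frac{Ne^{\nu}}{\sigma_j\,r}\,dr=\pi\left(j+\frac{n+1}2\right)+O(\Omega).\label{bs}
\end{equation}
The ladder extends to within $O(\Omega^2)$ of $\kappa_*\Omega$.

(iv) For fixed $j$,
\begin{equation}
\frac{\sigma_j}{\Omega}=\kappa_s\left[1-(2j+n+1)\,\tau_0\Omega+O(\Omega^2)\right],\qquad
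\tau_0^2=\frac{6KI}{\alpha(0)M}\left(1-\frac{2I}{R^3}\right).\label{edge}
\end{equation}
After normalization, $X_j$ approaches in the energy norm the purely toroidal state $(\psi_j(x/\Omega)\,\xi_{\rm T},0,0)$. Here
\[
\psi_j(Z)=e^{-sZ/\tau_0}L_j^{(n)}(2sZ/\tau_0),
\]
$L_j^{(n)}$ is a Laguerre polynomial, and $s=d\ln\bar\omega/d\nu$ is evaluated at the surface.
\end{theorem}

The proof occupies Appendices B and C. By (\ref{bs}), the band contains a number of modes of order $1/\Omega$, separated by intervals of order $\Omega^2$. The accuracy in (i) is smaller than every power of this separation. By (\ref{persist}), each mode persists for a time longer than every power of $1/\Omega$. For the polytropes of \S 2.1, $\kappa_*$ can be taken arbitrarily close to the lower edge of the band.

For $l=m=2$ we have $K=8/189$, and (\ref{edge}) reads
\begin{equation}
\frac{\sigma_j}{\Omega}=\frac23\left(1-\frac{2I}{R^3}\right)\left\{1-(2j+n+1)\,\Omega\left[\frac{16\,I\,(1-2I/R^3)}{63\,M\,[\,n-(n+1)/\Gamma\,]}\right]^{1/2}+O(\Omega^2)\right\},
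\end{equation}
with $\Gamma$ evaluated at the surface. The first correction is linear in $\Omega$, so it dominates the centrifugal corrections.

Inside the band, $q$ exceeds $q_0$ by a finite amount above the turning point, and $\xi_q$ mixes different harmonics at leading order. This is why neither a single toroidal harmonic nor an expansion in weak frame dragging describes these modes at finite compactness.

\section{Discussion}

\subsection{A Stratified Core under a Barotropic Crust}

In cold neutron stars the buoyancy comes mainly from the composition gradient in the core. Following KGK, we model the crust as a barotropic fluid. In place of (H), assume the following near an interface $x=x_c>0$.

\medskip\noindent
{\bf (H$'$)} $S=0$ on the outer side, and $S$ is Lipschitz and bounded below by a positive constant on the inner side. The quantities $\Phi$, $h$ and $\beta/\Omega$, with their first derivatives, differ from their limits at $\Omega=0$ by $O(\Omega^2)$.
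\medskip

Let $-a_1>-a_2>\dots$ be the zeros of the Airy function ${\rm Ai}$.

\begin{theorem}
Assume (H$'$). For fixed $j\ge1$ and small $\Omega$ there is a quasi-mode of accuracy $O(\Omega^2)$ and frequency
\begin{equation}
\sigma_j=\frac{2m\bar\omega}{l(l+1)}\left[1-a_jK^{1/3}\left(\frac{re^{-\nu}}{N}\frac{d\bar\omega}{dr}\right)^{2/3}\right],\label{airy}
\end{equation}
evaluated on the inner side of the interface. Up to a vanishing relative error, its velocity is zero in the crust and equals ${\rm Ai}[(x-x_c)/\ell-a_j]\,\xi_{\rm T}$ in the core. The thickness $\ell\propto\Omega^{2/3}$ is given in Appendix D.
\end{theorem}

The accuracy is small compared with the separation of the frequencies, which is of order $\Omega^{5/3}$. The Airy scaling is due to KGK. Theorem 2 adds the formula for arbitrary frame dragging and all $l\ge m$, and an error bound for the complete equations. It does not cover their nodeless mode, which lives in the crust.

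\subsection{In What Sense the Modes Are Discrete}

YL describe their numerical solutions as isolated eigenmodes. This property cannot survive the removal of the truncation.

\begin{proposition}
Under (H) or (H$'$) there is $\sigma_*>0$, independent of small $\Omega$, such that $[-\sigma_*,\sigma_*]$ lies in the essential spectrum of ${\cal H}$ for each $m$.
\end{proposition}

The proof, in Appendix E, uses short gravito-inertial waves, as in Newtonian theory (Dyson \& Schutz 1979; de Hoop, Holman, \& Iantchenko 2025). Every low frequency thus has quasi-modes of arbitrarily short wavelength. The content of Theorems 1 and 2 is that the states with the specified $r$-mode structure have sharp frequencies. Indeed, let $Y$ be a quasi-mode of frequency $\sigma'$ and accuracy $\delta'$, let $\delta$ be the accuracy of $X_j$, and let both have unit norm. Self-adjointness gives
\begin{equation}
|\sigma'-\sigma_j|\,|\langle Y,X_j\rangle|\le\delta+\delta' .\label{uniq}
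\end{equation}

The ladder (\ref{edge}) is also complete in the surface layer. Take the initial state $(\psi(x/\Omega)\xi_{\rm T},0,0)$, where $\psi$ is any compactly supported function in $L^2(Z^ndZ)$. The Laguerre functions are an orthogonal basis of this space, so $\psi=\sum c_j\psi_j$. Truncate this sum, apply (iv) and (\ref{persist}) to each term, and bound the tail by energy conservation. For $t=O(\Omega^{-2})$ this gives
\begin{equation}
X(t)=e^{i\kappa_s\Omega t}\sum_jc_j\,e^{-i(2j+n+1)\kappa_s\tau_0\Omega^2t}\,\big(\psi_j(x/\Omega)\,\xi_{\rm T},0,0\big)+o(\|X\|).
\end{equation}
Every such disturbance therefore returns to its initial form, up to a phase, after the time $\pi/(\kappa_s\tau_0\Omega^2)$. The dephasing of neighboring shells predicted by the first-order theory is reversed by buoyancy. In the same way, (\ref{uniq}) shows that an exact eigenmode whose overlap with such a disturbance stays bounded away from zero as $\Omega\to0$ must have a frequency within $o(\Omega^2)$ of the ladder.

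\subsection{Comparison with Numerical Results}

YL found that $\sigma/\Omega$ is nearly constant over the range they computed. With enhanced buoyancy, they noticed that it rises at small $\Omega$ while the eigenfunction moves toward the surface. Theorem 1 establishes both trends for smooth stars and identifies the limit as $\kappa_s$, whatever the strength of the stratification.

For their model NS13T8 the upper edge of the band is $0.489$, against their value $0.393$ at $\Omega=0.1(M/R^3)^{1/2}$. The comparison is only qualitative, because their layered models do not satisfy (H). In addition, the layer in (iv) is thin only when $\Omega R\ll\alpha^{1/2}M/R$, up to numerical factors. A weakly stratified star reaches this regime only at very slow rotation.

\section{Conclusion}

We have shown that the complete Cowling equations of a slowly rotating, smoothly stratified star have a discrete ladder of regular $r$-modes inside Kojima's band. The modes are accurate to all orders in $\Omega$ at arbitrary compactness, and their frequencies obey (\ref{bs}) and (\ref{edge}). Below a barotropic crust the corresponding law is (\ref{airy}). The ladders are embedded in an essential spectrum of short waves, so a continuous spectrum and long-lived discrete $r$-modes coexist.

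We have not determined whether these quasi-modes are close to exact embedded eigenmodes or eventually leak into the short waves. Under (H), any such leakage is slower than every power of $\Omega$. Metric perturbations, backgrounds that are not smooth at the surface, and rotation rates comparable to $N$ lie outside Theorem 1.

\appendix

\section{The Rossby Branch}

On fields proportional to $e^{im\varphi}$, define the symmetric operator
\[
{\cal A}(q,\Lambda)(\xi,u)=\big((1-qC)\xi-\nabla u,\ {\rm div}\,\xi+\Lambda u\big).
\]
It maps the Sobolev space $H^k\times H^{k+1}$ to $H^k\times H^{k-1}$ for each $k\ge0$.

{\it Fredholm property.} Write $\xi=\nabla\chi+*\nabla\psi$. Integration by parts gives
\begin{equation}
\langle*\nabla\psi',C*\!\nabla\psi\rangle=m\langle\psi',\psi\rangle .\label{cid}
\end{equation}
For $\Lambda=0$ the system is triangular. The divergence determines $\chi$. The toroidal part of the first component then gives an equation for $(1+mq\Delta^{-1})\psi$, and its poloidal part determines $u$. The terms $mq\Delta^{-1}\psi$ and $\Lambda u$ are compact and gain regularity. Hence ${\cal A}$ is Fredholm of index zero, and its kernel consists of smooth fields.

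{\it Simplicity.} With $v=\xi_\theta\sin\theta$, elimination of $\xi_\varphi$ from (\ref{lte}) gives
\begin{align*}
\sin\theta\,\partial_\theta u&=-mq\cos\theta\,u+(1-q^2\cos^2\theta)\,v,\\
\sin\theta\,\partial_\theta v&=(m^2-\Lambda\sin^2\theta)\,u+mq\cos\theta\,v .
\end{align*}
This system is regular for $0<\theta<\pi$, and has exponents $\pm m$ at $\theta=0$. The kernel therefore has dimension at most one. A nonzero element has $u\ne0$, since $1-qC$ is invertible almost everywhere, and it has $\xi\ne0$, since $m\neq0$. It can be chosen with $u$, $\xi_\theta$ and $i\xi_\varphi$ real, apart from the factor $e^{im\varphi}$. We call such fields real, and normalize by $\|u\|=\|u_{\rm T}\|$.

{\it Local branch.} Since $u\ne0$, the implicit function theorem shows that the set where ${\cal A}$ is singular is locally an analytic graph $\Lambda(q)$, with $\Lambda'=\langle\xi,C\xi\rangle/\|u\|^2$. Pairing (\ref{lte}) with $\xi$ gives $\|\xi\|^2-q\langle\xi,C\xi\rangle=\Lambda\|u\|^2$. Therefore
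\begin{equation}
(q^2\Lambda)'=q\left(\|\xi\|^2/\|u\|^2+\Lambda\right).
\end{equation}
This is positive for $\Lambda\ge0$, and also for $q$ slightly below $q_0$. From (\ref{tor}) and (\ref{cid}), $\Lambda'(q_0)=m/\|u_{\rm T}\|^2=4/(Kq_0^3)$.

{\it Continuation.} The singular set is closed, so the branch can end at a finite $q_*>q_0$ only if $\Lambda\to+\infty$. Suppose that it does. Choose a real $\Lambda_*$ for which ${\cal A}(q_*,\Lambda_*)$ is invertible. For $q$ near $q_*$, define ${\cal G}(q)d=u$ by ${\cal A}(q,\Lambda_*)(\xi,u)=(0,-d)$. This operator on $L^2$ is compact, self-adjoint and norm-continuous in $q$. Its nonzero eigenvalues are the simple eigenvalues $1/(\Lambda-\Lambda_*)$.

Take $u$ supported where $|q_*\cos\theta|<1/2$, and put $\xi=(1-q_*C)^{-1}\nabla u$ and $d=-{\rm div}\,\xi-\Lambda_*u$. Then
\[
\langle d,{\cal G}(q_*)d\rangle\ge\tfrac23\|\nabla u\|^2-\Lambda_*\|u\|^2 ,
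\]
which is positive on an infinite-dimensional space. Thus ${\cal G}(q_*)$ has infinitely many positive eigenvalues.

Simple eigenvalues cannot cross. Near $q_*$ our branch is therefore the $k$th largest eigenvalue of ${\cal G}(q)$ for a fixed $k$. That eigenvalue has a positive limit at $q_*$, which contradicts $\Lambda\to\infty$. This proves Lemma 1.

\section{Reduction to a Radial Equation}

Let $\sigma=\kappa\Omega$ and $V=i\sigma\zeta$, and let $\xi^A=\zeta^A$ be the horizontal displacement. Put $b=\eta-U$. Equation (\ref{e3}) gives $\zeta^x=-U-b$, and (\ref{e1}) and (\ref{e2}) become
\begin{gather}
(S-\sigma^2e^{-2\Phi}h_{xx})\,b=\partial_xU+\sigma^2e^{-2\Phi}h_{xx}U-i\sigma\,\xi^A\partial_x\beta_A ,\label{m1}\\
\sigma^2e^{-2\Phi}\gamma_{AB}\xi^B+i\sigma F_{AB}\xi^B-i\sigma\zeta^x\partial_x\beta_A-(\partial_A+i\sigma\beta_A)U=0,\label{m2}\\
{\rm div}\,\xi+\xi^A(\partial_A\vartheta+i\sigma\beta_A)+\partial_x\zeta^x+\zeta^x\partial_x\vartheta-b/c_s^2=0 .\label{m3}
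\end{gather}
These equations are exact. They have real coefficients when written for $U$, $b$, $\xi^\theta$ and $i\xi^\varphi$.

\subsection{Form of the System}

Set $U=\sigma^2g\,u$ and $W=(\xi,u)$, and introduce
\begin{equation}
{\cal D}=\Omega^2x\,\partial_x,\qquad {\cal L}=\Omega^2\left[x\,\partial_x^2+(n+1)\partial_x\right].
\end{equation}
The symbol ${\sf M}$ denotes any multiplication operator that is smooth in $x$, $\kappa$, $\Omega^2$ and the angles, including at $x=0$.

We solve (\ref{m1}) exactly for $b$. With $\tilde\alpha=\alpha-x\sigma^2e^{-2\Phi}h_{xx}$, which is positive for small $\Omega$,
\begin{equation}
b=\frac{\Omega^2x}{\tilde\alpha}\left(\kappa^2g\,\partial_xu+{\sf M}W\right).\label{bsol}
\end{equation}
In particular $b=0$ at the surface, and $\zeta^x={\sf M}{\cal D}W+\Omega^2{\sf M}W$. Next,
\[
\partial_x(U+b)+\frac b{c_s^2}=\frac{\Omega^2\kappa^2g}{\tilde\alpha}\left[x\,\partial_x^2u+\Big(1+\tilde\alpha+\frac x{c_s^2}\Big)\partial_xu\right]+{\sf M}{\cal D}W+\Omega^2{\sf M}W .
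\]
By (H), $\alpha+x/c_s^2=x\,d\ln\mu/dx$ equals $n$ plus $x$ times a smooth function. The first term on the right is therefore $(\kappa^2g/\tilde\alpha){\cal L}u+{\sf M}{\cal D}W$.

Divide (\ref{m2}) by $\sigma^2g$. Use $F_{\theta\varphi}=2g\bar\omega\sin\theta\cos\theta+O(\Omega^3)$ and $\partial_A\vartheta=O(\Omega^2)$. Equations (\ref{m2}) and (\ref{m3}) then take the exact form
\begin{equation}
{\cal A}(q,0)W-w\,(0,{\cal L}u)+{\sf M}_1{\cal D}W+\Omega^2{\sf M}_2W+\Omega^2{\sf M}_3{\cal L}W=0,\label{sys}
\end{equation}
where $q=2\varpi(x)/\kappa$ and $w=\kappa^2g/\alpha$.

\subsection{Solution to All Orders}

We seek
\begin{equation}
W={\bf a}f+{\bf b}\,{\cal D}f,\qquad {\cal L}f+P\,{\cal D}f+Qf=0 .\label{ans}
\end{equation}
Here $f(x)$ is a scalar function. The angular fields ${\bf a},{\bf b}$ and the scalars $P,Q$ are power series in $\Omega^2$ with coefficients smooth in $(x,\kappa)$.

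Direct calculation gives the identities
\begin{gather*}
{\cal D}^2=\Omega^2(x{\cal L}-n{\cal D}),\qquad {\cal L}{\cal D}=({\cal D}+\Omega^2){\cal L},\\
{\cal L}({\bf a}f)={\bf a}\,{\cal L}f+2(\partial_x{\bf a})\,{\cal D}f+({\cal L}{\bf a})f .
\end{gather*}
They show that ${\cal D}W$ and ${\cal L}W$ are again combinations of $f$ and ${\cal D}f$ with smooth coefficients. No negative power of $x$ appears. Up to such combinations multiplied by $\Omega^2$,
\[
{\cal D}W={\bf a}\,{\cal D}f,\qquad {\cal L}W=-Q{\bf a}f+(2\partial_x{\bf a}-P{\bf a}-Q{\bf b})\,{\cal D}f .
\]
The left side of (\ref{sys}) is thus $Ef+E^\sharp{\cal D}f$, where
\begin{align}
E&={\cal A}(q,wQ)\,{\bf a}+\Omega^2(\cdots),\\
E^\sharp&={\cal A}(q,wQ)\,{\bf b}+w\,(0,\ Pa_u-2\partial_xa_u)+{\sf M}_1{\bf a}+\Omega^2(\cdots).
\end{align}
Here $a_u$ is the scalar component of ${\bf a}$. The dots are polynomials, with smooth coefficients, in ${\bf a},{\bf b},P,Q$ and their $x$-derivatives.

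We set $E=E^\sharp=0$ order by order in the region $q>q_1$. At order zero, $E=0$ is solved by ${\bf a}_0=(\xi_q,u_q)$ and
\begin{equation}
Q_0=\frac{\Lambda(q)}w=\frac{\alpha\,q^2\Lambda(q)}{4\varpi^2g}.\label{q0}
\end{equation}
The remaining equations at order $\Omega^{2k}$ have the form
\[
{\cal A}\,{\bf a}_k+wQ_k\,(0,u_q)=\mbox{known},\qquad {\cal A}\,{\bf b}_k+wP_k\,(0,u_q)=\mbox{known},
\]
with ${\cal A}={\cal A}(q,\Lambda(q))$. We solve the first for $k\ge1$, and then the second for $k\ge0$.

By Appendix A, the range of ${\cal A}$ is the orthogonal complement of ${\bf a}_0$, and $(0,u_q)$ is not in it. Each equation therefore has a unique solution with ${\bf a}_k$ or ${\bf b}_k$ orthogonal to ${\bf a}_0$. The solution is real, and is smooth in the angles and in $(x,\kappa)$.

\subsection{Summation}

We work on the rectangle $0\le x\le x_1$, $\kappa_*\le\kappa\le2\kappa_s$. Fix $q_2\in(q_1,q_0)$. In (\ref{q0}), continue $q^2\Lambda$ from $q\ge q_2$ to smaller $q$ as any smooth function with positive derivative. Multiply all other coefficients by a cutoff that equals one for $q\ge q_2$ and vanishes near and below $q_1$.

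By Borel's lemma there are smooth real functions of $(x,\kappa,\Omega^2)$ having these series as Taylor expansions. We also cut off ${\bf a}$ and ${\bf b}$ in a small fixed neighborhood of $x_1$, in which $q<q_0$. Then $E$ and $E^\sharp$ are uniformly bounded. They are $O(\Omega^k)$ for every $k$, except in the cutoff regions, where $Q_0$ is negative and bounded away from zero.

Finally, substitute $f\to f\exp(-\frac12\int_0^xP\,dx)$. This preserves the form of $W$, multiplies ${\bf a}_0$ by a smooth positive function, and changes $Q$ by $O(\Omega^2)$. The radial equation becomes
\begin{equation}
\Omega^2\left[xf''+(n+1)f'\right]+Qf=0,\qquad Q=Q_0+O(\Omega^2),\label{rad}
\end{equation}
where the remainder estimate holds with all derivatives in $(x,\kappa)$.

\section{The Radial Eigenvalue Problem}

{\it Existence.} Consider $-{\cal L}-Q$ on $L^2(x^ndx)$, with regularity at $x=0$ and $f(x_1)=0$. This Sturm-Liouville operator has simple eigenvalues $E_0(\kappa)<E_1(\kappa)<\cdots$. Its $j$th eigenfunction has $j$ nodes and is smooth at $x=0$.

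By Lemma 1 and (\ref{q0}), $\partial_\kappa Q<0$ for small $\Omega$, so each $E_j$ increases strictly with $\kappa$. At $\kappa=2\kappa_s$ we have $Q<0$, and hence $E_j>0$. For each $j$ with $E_j(\kappa_*)\le0$ there is therefore a unique root $\kappa_j$ of $E_j$, and these roots decrease with $j$. We set $\sigma_j=\kappa_j\Omega$ and normalize the eigenfunction by $\|f_j\|=1$.

{\it Proof of (i) and (ii).} For any Lipschitz function $\phi(x)$, equation (\ref{rad}) implies
\begin{equation}
\int x^n\left[\Omega^2x\,|(e^{\phi/\Omega}f)'|^2-(Q+x\phi'^2)\,e^{2\phi/\Omega}f^2\right]dx=0 .\label{agmon}
\end{equation}
The choice $\phi=0$ gives $\|{\cal D}f\|=O(\Omega)$. Now take $\phi=0$ down to slightly below the turning point, and let it grow with a small fixed slope beyond. Then (\ref{agmon}) shows that $f$ and ${\cal D}f$ are $O(e^{-c/\Omega})$ in norm at any fixed distance below the turning point. This includes the cutoff regions. All these bounds are uniform in $j$.

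Define $W$ by (\ref{ans}), $b$ by (\ref{bsol}), and $X_j=(i\sigma_j\zeta,U,U+b)$. This state is smooth and has $b=0$ at the surface, so it lies in the domain of ${\cal H}$. It satisfies (\ref{e3}) and the radial component of (\ref{e1}) exactly. The other residuals are bounded multiples of $Ef+E^\sharp{\cal D}f$, whose norm is $O(\Omega^k)$ for every $k$.

On the other hand, $\xi$ equals its leading term up to $O(\Omega)$, and $\zeta^x=O(\Omega)$, both in $L^2(\mu)$. Hence $\|X_j\|\ge c\,\Omega$. Together with (\ref{res}), this proves (i) and (ii).

{\it Proof of (iii).} For $y=x^{(n+1)/2}f$, equation (\ref{rad}) reads
\[
y''+\left[\frac{Q}{\Omega^2x}+\frac{1-n^2}{4x^2}\right]y=0 .
\]
In the stated range, $Q_0/x$ has a simple pole at $0$ and a simple zero at some $x_0$, and these stay a fixed distance apart. The Bessel and Airy approximations of Olver (1974, chaps.~11 and 12) then hold with uniform error $O(\Omega)$.

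Let $\Theta(x)=\Omega^{-1}\int_0^x(Q_0/x)^{1/2}dx$. Between $0$ and $x_0$, the regular solution oscillates as $\cos[\Theta-n\pi/2-\pi/4]$. The solution that vanishes at $x_1$ oscillates as $\cos[\Theta(x_0)-\Theta-\pi/4]$. They match, with $j$ nodes, when
\[
\Theta(x_0)=\pi\left[j+\tfrac12(n+1)\right]+O(\Omega).
\]
Since $Q_0/(\Omega^2x)=S\Lambda/(\sigma^2g)$ and $dx=-d\nu$, this is (\ref{bs}). Counting nodes at $\kappa=\kappa_*$ shows that the ladder reaches within $O(\Omega^2)$ of $\kappa_*\Omega$.

{\it Proof of (iv).} Put $\kappa=\kappa_s(1-\Omega\tau)$ and $x=\Omega Z$, and let $D=K\varpi^2g/\alpha$ at the surface. Lemma 1 and (\ref{q0}) give
\[
-{\cal L}-Q=\Omega\left[-Z\partial_Z^2-(n+1)\partial_Z+\frac{sZ-\tau}{D}\right]+O\big(\Omega^2(1+Z)^2\big).
\]
The operator in brackets has eigenvalues $(2j+n+1)(s/D)^{1/2}-\tau/D$. Its eigenfunctions are the $\psi_j$, with $\tau_0=(sD)^{1/2}$.

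We have $Q_0(x,\kappa_s)\le-cx$ throughout $[0,x_1]$. The usual min-max argument for a single potential well (Simon 1983) therefore shows that $E_j/\Omega$ and the rescaled eigenfunction converge to these limits. Using $\psi_j$, cut off near $x_1$, as an approximate eigenfunction bounds the error in $E_j$ by $O(\Omega^2)$. Thus $E_j=0$ at $\tau=(2j+n+1)\tau_0+O(\Omega)$.

At the surface,
\[
\frac{d\varpi}{dr}=\frac{6I}{R^4},\qquad \frac{d\nu}{dr}=\frac{M}{R(R-2M)},\qquad g=\frac{R^3}{R-2M}.
\]
Hence $sg=6I/(M\varpi)$, which gives (\ref{edge}).

For fixed $j$ we have $\max Q=O(\Omega)$, so (\ref{agmon}) gives $\int x^{n+1}f'^2dx=O(1/\Omega)$. Hardy's inequality gives the same bound for $\int x^{n-1}f^2dx$. The parts of $\|X_j\|^2$ that contain $U$ and $\eta$ are then $O(\Omega^3)$, while the kinetic part is of order $\Omega^2$. Since $q\to q_0$ in the layer, the limiting state is the one asserted. This completes the proof of Theorem 1.

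\section{The Core-Crust Interface}

Let $z=x-x_c$. Evaluate $s=d\ln\bar\omega/d\nu$, $D=K\varpi^2g/S$ and $\kappa_c=2\varpi/q_0$ on the inner side of the interface, and put
\[
\ell=(\Omega^2D/s)^{1/3},\qquad f={\rm Ai}(z/\ell-a_j),\qquad \sigma=\kappa_c\Omega\,(1-a_js\ell).
\]
This is the frequency (\ref{airy}). We have $\Omega^2\asymp\ell^3$, $f(0)=0$, and
\begin{equation}
\Omega^2Df''=s\,(z-a_j\ell)\,f .\label{ai}
\end{equation}
We cut off $f$ at a small fixed $z>0$, which causes only exponentially small errors. Every estimate in the core below carries an implicit factor $e^{-z/\ell}$.

In the core define
\[
U=\sigma^2g\,f\,u_q,\qquad \xi=f\,\xi_q+\tilde\xi,\qquad \zeta^x=-\sigma^2(g/S)_c\,f'\,u_{\rm T},
\]
where the subscript $c$ denotes the value on the inner side of the interface. In the crust put $U=f=0$ and $\xi=\tilde\xi$. There, let $\zeta^x$ be its interface value times a fixed smooth cutoff that equals one at the interface. Then $U$ and $\zeta^x$ are continuous, and $\zeta^x=O(\ell^2)$.

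Choose $\tilde\xi=\nabla\Delta^{-1}d$, where
\[
d=\Lambda(q)f\,u_q-\partial_x\zeta^x-\left(\partial_x\vartheta|_{\Omega=0}+c_s^{-2}\right)\zeta^x .
\]
Lemma 1 gives
\[
\Lambda(q)=-\frac{4s\,(z-a_j\ell)}{Kq_0^2}+O(z^2+\ell^2).
\]
Also $\kappa_c^2(g/S)_c=4D/(Kq_0^2)$. By (\ref{ai}), the first two terms of $d$ therefore cancel at order $\ell$ in the core. Hence $d$ and $\tilde\xi$ are $O(\ell^2)$ on both sides.

In the core, define $\eta$ so that the radial component of (\ref{e1}) holds exactly. This gives $\eta=-\zeta^x+O(\Omega^2)$. In the crust $\eta$ plays no role, since $S=0$. The state $X=(i\sigma\zeta,U,\eta)$ lies in the domain of ${\cal H}$, because $U$ and the normal velocity are continuous.

We now collect the residuals. The leading horizontal terms of (\ref{e1}) cancel by (\ref{lte}), and those of (\ref{e2}) cancel by the choice of $\tilde\xi$. In the core this leaves
\[
R_V=O(\Omega^2\ell^2),\qquad R_U=O(\Omega^3),\qquad R_\eta=O(\Omega^3),
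\]
over a thickness $\ell$. In the crust it leaves $R_V=O(\Omega^2\ell^2)$ and $R_U=O(\Omega^3\ell^2)$, over a fixed thickness. By (\ref{res}),
\[
\|({\cal H}-\sigma)X\|=O(\Omega^3\ell^{1/2}+\Omega^2\ell^2)=O(\Omega^3\ell^{1/2}).
\]
Since $\|X\|\asymp\Omega\,\ell^{1/2}$, Theorem 2 follows.

\section{The Essential Spectrum}

Fix an interior level surface on which $S>0$. At a point of it off the axis, let $e_1$ be a meridional unit vector and $e_\varphi$ the azimuthal unit vector. Take $U=0$ and $V$ in the plane of $e_1$ and $e_\varphi$. The projection of (\ref{e1}) on this plane, together with (\ref{e3}), has a nonzero solution $(V_0,\eta_0)e^{i\sigma t}$ with $\sigma\ne0$ when
\begin{equation}
\sigma^2=e^{2\Phi}S\,(a\cdot e_1)^2+e^{4\Phi}F(e_1,e_\varphi)^2 .
\end{equation}
The function $\beta_\varphi$ vanishes at both poles, so it has an extremum between them. At that point the right side vanishes for $e_1$ tangent to the level surface. For $e_1$ parallel to $a$, it is bounded below by some $\sigma_*^2>0$ independent of $\Omega$. By continuity, every $\sigma$ with $0<|\sigma|<\sigma_*$ is attained.

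For such a $\sigma$, let $k$ be a constant meridional covector that annihilates $e_1$, and let $\chi$ be a bump function at the chosen point. Take
\[
X=e^{i\lambda(k_xx+k_\theta\theta)+im\varphi}\left(\chi V_0+\lambda^{-1}V_1,\ \lambda^{-1}\chi U_1,\ \chi\eta_0\right).
\]
Choose the constant $U_1$ to cancel the component of (\ref{e1}) along $k$ at that point. Equation (\ref{e2}) has no term of order $\lambda$, since $k\cdot V_0=0$. Its terms of order one can be cancelled, to any desired accuracy, by a smooth field $V_1$ along $k$.

Let $\lambda\to\infty$, and then shrink the support of $\chi$. The normalized states tend weakly to zero, and their residuals tend to zero. Weyl's criterion places $\sigma$ in the essential spectrum. That set is closed, which proves Proposition 1.

\end{document}
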